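\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newcommand{\E}{{\mathbb E}}

\begin{document}
\title{How to Derive Read-Once Coupling from the Past\\ by Moving One Piece}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wilson's theorem that coupling from the past
(CFTP) can be run on a read-once source of randomness, at the cost of a
constant factor in expected time and memory. The output is exact because
the piece of the random stream that produces it can be moved to the end
of the stream without changing the stream's distribution. This argument
needs no backward process, no splitting of the transition kernel, and no
series for the stationary distribution. The time bound follows from a
one-line inequality, once the block length is fixed to be the longer of
two trial runs. For many samples, the bound on the number of random maps
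is about half of Wilson's.
\end{abstract}

\section{Introduction}

A perfect sampler that only moves forwards must decide when to stop by
looking at its own random coins, and such decisions usually bias the
answer. \citet{wilson} found a rule that does not. Group the steps of a
Markov chain into blocks, mark the blocks that are seen to send all
states to a single state, and report the state just before the second
marked block. With this rule he proved the theorem below. The bound in
its last sentence is ours; his was $4(k+1)\tau$.

\medskip
\noindent{{\bf Main Result:\ }\it
Suppose that a version of CFTP
\begin{enumerate}
\item updates states by i.i.d.\ random maps,
\item determines its whole sample exactly from finitely many maps, and
\item can follow a chosen state through the maps without influencing
      its test for coalescence.
\end{enumerate}
Then the same distribution can be sampled exactly from a read-once stream
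of randomness, with expected time and memory within a constant factor of
those of CFTP. Specifically, let $\tau$ be the mean number of maps needed
to detect coalescence. Without knowing $\tau$, one can produce $k$
independent samples from at most $2(k+2)\tau$ maps on average, while
storing one set of states, two single states, and two step counters.
}
\medskip

The usual proofs of exactness work out how the output is distributed, and
then recognize the answer. We instead rearrange the blocks so that the
output becomes the state at a \emph{fixed} time, where there is no
stopping bias. For the time bound, Wilson gives each block a random
length, set by an auxiliary run of the coalescence test. We show that two
auxiliary runs in all are enough.

We fix the setting in \S~\ref{sec:cftp}. In \S~\ref{sec:ro} we state the
algorithm and prove it exact, and in \S~\ref{sec:earlier} we compare the
argument with earlier ones. The bounds on time and memory are proved in
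\S~\ref{sec:performance}. The proofs use no result from the literature.

\section{Background on coupling from the past}
\label{sec:cftp}

A version of CFTP \citep{propp-wilson} for a distribution $\pi$, on an
arbitrary measurable state space, has two ingredients.

The first is a procedure RandomMap(), whose calls return i.i.d.\ maps
from the state space to itself (condition 1). The maps preserve $\pi$: if
$X$ has distribution $\pi$ and is independent of the random map $f$, then
$f(X)$ has distribution $\pi$.

The second is a test, which reads maps in the order that they are applied
and at some point reports that their composition is constant. The test
may be late, but it is never wrong. Typically it stores a set containing
the image of the composition, and reports when this set is a singleton,
so we refer to its working storage as a set. It looks only at the maps,
and not at any state that we may be following through them (condition 3).

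A \emph{trial} is a run of the test on fresh maps until it reports. The
number $T$ of maps in a trial is finite with probability $1$
(condition 2). We write
\[
 \tau=\E[T], \qquad p_m=\Pr[T\le m].
\]
Wilson calls the first quantity $T_N$, and uses it as his measure of the
cost of CFTP.

Ordinary CFTP attaches maps to the times $-1,-2,\dots$, and searches for
a starting time $-N$ from which the test reports by time $0$. The common
binary-backoff version tries $N=1,2,4,\dots$. Each attempt must re-read
the maps of the earlier attempts, and this is what we wish to avoid.

\section{Read-once CFTP by rearrangement}
\label{sec:ro}

The algorithm is shown in Figure~\ref{fig:code}. It runs two trials, lets
$m$ be the larger of their lengths, and from then on reads the maps in
\emph{blocks} of $m$. A block is \emph{marked} if the test, started
afresh at the beginning of the block, reports within it. The algorithm
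follows one state through the blocks. It outputs the state held just
before each marked block other than the first. No map is read twice.

\begin{figure}[htb]
\begin{verbatim}
ReadOnceCFTP(k)
    m := max(Trial(), Trial())
    State := any state
    Advance(m)                      /* result is discarded */
    for i := 1 to k
        output Advance(m)

Advance(m)
    repeat
        Saved := State
        Set := whole state space
        for t := 1 to m
            f := RandomMap()
            State := f(State)
            if not Singleton(Set) then Update(Set, f)
    until Singleton(Set)
    return Saved
\end{verbatim}
\caption{Wilson's stopping rule, with one block length chosen at the
outset. Trial() runs a trial and returns its length. The variable State
persists between calls.}
\label{fig:code}
\end{figure}

Fix the value $m$ given by the trials. It is a possible value of $T$, so
$p_m>0$. The blocks $B_1,B_2,\dots$ are made of fresh maps, and so have
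three properties.
\begin{enumerate}
\item[(a)] They are i.i.d., and they preserve $\pi$.
\item[(b)] Whether a block is marked depends on that block alone, and a
           block is marked with positive probability.
\item[(c)] A marked block sends all states to the same state.
\end{enumerate}
By (a) and (b) there are almost surely infinitely many marked blocks, so
the algorithm halts. Let $Y$ be the state just before the second marked
block. We claim that \emph{$Y$ has distribution $\pi$}.

Fix $n$, write $B_1,\dots,B_n$ from left to right, and cut in front of
each marked block. If $r$ blocks are marked, this leaves an unmarked
stretch $w_0$, possibly empty, followed by \emph{pieces} $w_1,\dots,w_r$,
each of which begins with its only marked block. Now move the first piece
to the end, doing nothing if $r<2$ (see Figure~\ref{fig:move}):
\[
 w_0\,w_1\,w_2\cdots w_r \quad\longmapsto\quad w_0\,w_2\cdots w_r\,w_1 .
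\]
This move is a bijection on sequences of $n$ blocks, since the marks
still show where the cuts are, and we can move the last piece back. It
only reorders i.i.d.\ blocks, so the new sequence has the same
distribution as the old one. (This holds for continuous distributions
too. On each of the $2^n$ sets of sequences with a given pattern of
marks, the move is a fixed permutation of coordinates, which preserves
product measure, and the images of these sets partition the space.)

Feed an independent draw from $\pi$ through the new sequence. By (a), the
final state has distribution $\pi$. But if $r\ge2$, the final state is
$Y$, because the new sequence ends with $w_1$, and by (c) the piece $w_1$
sends every state to $Y$. Hence for every measurable set $A$,
\[
 \bigl|\Pr[Y\in A]-\pi(A)\bigr|
 \le \Pr[\text{fewer than two of $B_1,\dots,B_n$ are marked}].
\]
The right side tends to $0$ as $n\to\infty$, which proves the claim.

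\begin{figure}[htb]
\begin{align*}
\text{before:}\qquad&
 {\circ}\,{\circ}\;\big|\;
 \boxed{{\bullet}\,{\circ}\,{\circ}}\;\big|\;
 {\bullet}\;\big|\;
 {\bullet}\,{\circ}\,{\circ}\,{\circ}\;\big|\;
 {\bullet}\,{\circ}\\
\text{after:}\qquad&
 {\circ}\,{\circ}\;\big|\;
 {\bullet}\;\big|\;
 {\bullet}\,{\circ}\,{\circ}\,{\circ}\;\big|\;
 {\bullet}\,{\circ}\;\big|\;
 \boxed{{\bullet}\,{\circ}\,{\circ}}
\end{align*}
\caption{The move for $n=12$, with marked blocks drawn solid. Whatever
state enters the boxed piece, the state that leaves it is $Y$.}
\label{fig:move}
\end{figure}

For a single sample there is nothing more to prove. For several, note
that the $j$th output is the value of the piece running from the $j$th
marked block to just before the next one. Condition on the $j$th marked
block being $B_t$, and on the blocks $B_1,\dots,B_{t-1}$. This determines
the earlier outputs, but tells us nothing about $B_t,B_{t+1},\dots$
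except that $B_t$ is marked. The conditional distribution of the $j$th
output is therefore the same for every $j$, every $t$, and every history.
So the outputs are i.i.d., and since the first is $Y$, their joint
distribution is $\pi^{\otimes k}$. This holds for each value of $m$, so
it also holds when we average over the two trials.

\section{Rearrangement and the earlier derivations}
\label{sec:earlier}

The marked blocks and the stopping rule are due to \citet{wilson}. His
main derivation starts from the correctness of CFTP. Looking back from
time $0$, he separates the blocks that CFTP needs into independent parts:
a geometric count, one block conditioned to be marked, and a supply of
blocks conditioned to be unmarked. He then generates these parts in a
different order. \citet[\S~1.4.1]{craiu-meng} write out the required
factorization for blocks of fixed length. Wilson's second derivation
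appeals to the PASTA property of queueing theory.

The shortest earlier proof that we know is that of
\citet{breyer-roberts}, as presented by \citet[\S~2]{hobert-robert}. One
splits the transition kernel of a block as $p\nu+(1-p)R$, where $\nu$ is
the distribution of the value of a marked block and $R$ is the kernel of
an unmarked one. One then proves that
$\pi=\sum_{j\ge0}p(1-p)^j\,\nu R^j$, the mixture behind the multigamma
coupler of \citet{murdoch-green}. Finally one checks, by the same
separation into independent parts, that the algorithm samples from this
mixture.

Our proof of the claim shares with Wilson's the idea of changing the
order of the blocks. But it does so by a bijection on finite sequences,
so the separation into independent parts is not needed, and neither are
$\nu$, $R$, the series, or CFTP itself. Bijections of this kind are an
old device. They appear in the fluctuation theory of random walks
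\citep[Chapter XII]{feller}, and as the block switches of
\citet{diaconis-freedman}.

Hobert and Robert, like Craiu and Meng, take a suitable block length as
given, so their accounts leave out the time bound. The use of preliminary
runs to choose a run length goes back at least to \citet{propp-wilson},
and the ratio $m/p_m$ that appears below is familiar from the work of
\citet{lsz} on restarting randomized algorithms. We have not seen the
rearrangement proof, or the bound for the longer of two trials, in
earlier work.

\section{Performance of read-once CFTP}
\label{sec:performance}

\subsection*{Expected running time}

Let $T$ and $T'$ be the lengths of the two trials, and let
$M=\max(T,T')$. If $M=m$, then one trial has length $m$ and the other has
length at most $m$, so
\begin{equation}\label{eq:two}
 \Pr[M=m]\le 2\Pr[T=m]\,p_m .
\end{equation}
Given $M=m$, we wait on average $1/p_m$ blocks, or $m/p_m$ maps, for each
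of the $k+1$ marked blocks. The factor $p_m$ cancels, and the expected
number of maps, including those in the trials, is
\[
 2\tau+(k+1)\sum_{m:\,p_m>0}\Pr[M=m]\,\frac{m}{p_m}
 \;\le\; 2\tau+2(k+1)\tau \;=\; 2(k+2)\tau .
\]

Each map updates the set at most once, and each map outside the trials
also updates the state. Counting both kinds of update gives at most
$(4k+6)\tau$, against Wilson's $6(k+1)\tau$. In some applications the
dominant cost is the first few updates after each start of the test.
Since \eqref{eq:two} also gives $\E[1/p_M]\le2$, the test is started at
most $2(k+2)$ times on average, against Wilson's $4(k+1)$.

These bounds use only the three conditions. For completeness we also
check that $\tau$ is a fair measure of the cost of one sample by CFTP.
Wilson's comparison takes for granted that starting the test earlier
cannot destroy a report. This follows from the funnelling property (a
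smaller set is updated to a smaller set), which he notes is shared by the
tests used in practice. If CFTP stops with $N\le n$, the test started at
time $-n$ then reports by time $0$. So
\begin{equation}\label{eq:cftp}
 \Pr[N\le n]\le\Pr[T\le n]\qquad\text{for all } n,
\end{equation}
and CFTP uses on average at least $\E[N]\ge\tau$ maps per sample.

{\it Remark:\/} Even without funnelling, one can stay within a (larger)
constant factor of binary-backoff CFTP. Use a new test which, in stage
$j=0,1,\dots$, runs the old test afresh twice for each of the lengths
$1,2,4,\dots,2^j$, and reports as soon as any of these runs does. Since
$\Pr[N\le2^j]\le\sum_{i\le j}p_{2^i}$, stage $j$ fails with probability
at most $\exp(-2\Pr[N\le2^j])$. By Markov's inequality this is at most
$1/e$ once $2^j\ge2\E[N]$. The stage uses fewer than $2^{j+2}$ maps, and
$2/e<1$, so the new test has $\tau=O(\E[N])$.

{\it Remark:\/} A single trial would not do. If $p_m=2^{m-n}$ for
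$1\le m\le n$, then $\tau\le n$, while
$\E[T/p_T]\ge\sum_{m\le n}m/2>n^2/4$. On the other hand, even knowing the
distribution of $T$ would not give a fixed block length with a better
constant than $2$ in general. If $T$ is uniform on $\{1,\dots,n\}$, then
$m/p_m\ge n=2\tau-1$ for every $m$.

\subsection*{Tail distribution of the running time}

Apart from his main result, Wilson observes that under funnelling his
running time has geometric tails on the scale of $\tau$, and that a user
gains nothing by restarting. We do not claim these properties for
Figure~\ref{fig:code}, since two unusually short trials can leave $p_M$
small. A user who wants them can keep Wilson's blocks, each of which
takes its length from a fresh trial. That length is independent of the
maps in the block, so (a) holds. Property (b) holds with probability
$\Pr[T\le T']\ge1/2$ of a mark, and (c) holds as before. Thus
\S~\ref{sec:ro} also proves that Wilson's own algorithm is exact.

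\subsection*{Memory}

Besides the current map and the count of samples, the algorithm stores
one set, the two states State and Saved, and two integers no larger than
$M$. Binary-backoff CFTP stores one set, whose representation must be
able to hold a state, and two integers that reach $N$. The number of
digits of $M$ is at most that of $T$ and $T'$ together, so by
\eqref{eq:cftp} it is on average at most twice that of $N$. The memory
therefore grows by at most a constant factor, and no seeds or old maps
are kept. This completes the proof of the main result.

\section{Summary and open problems}

Read-once CFTP is exact because the piece that produces its output can be
moved to the end of the sequence. It is fast because the longer of two
trials is unlikely to be a bad block length, in the precise sense of
\eqref{eq:two}. Wilson also asked for a read-once version of coupling
into and from the past with finite expected running time. There the
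blocks are driven by a Markov chain, and moving a piece generally changes
their distribution, so our argument does not answer his question. It
would be interesting to know whether some other rearrangement does.

\end{document}
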